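\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ppn}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Log-concavity and the hierarchical Coulomb gas]
{Log-concavity and sharp hyperuniformity of the hierarchical Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of particles of a Coulomb gas in a smooth domain is predicted to have
variance proportional to the surface area of the domain. For the hierarchical gas
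with $n$ particles, this was proved up to logarithmic factors by Chatterjee in
dimension three, and by Ganguly and Sarkar in every dimension $d\ge3$. The latter
proof rests on a classification of ground states and a multiscale estimate of the
partition function. We give a short elementary proof that needs neither and loses
no logarithm: the variance is of exact order $n^{(d-1)/d}$. The key step is that
the number of particles in a dyadic cube has a strongly log-concave law. This one
fact drives both the upper bound and the matching anti-concentration bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Coulomb gas is a random configuration of $n$ confined particles whose density is
proportional to $\exp(-\beta\sum_{i\ne j}w(x_i,x_j))$, where $\beta>0$ and, in
dimension $d\ge3$, $w(x,y)=|x-y|^{2-d}$. This paper concerns the hierarchical
version of the model, in which $|x-y|$ is replaced by the side of the smallest
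dyadic cube containing $x$ and $y$. We begin with the background needed to place
the results.

\subsection{Number fluctuations}
Let $N(U)$ be the number of particles in a fixed domain $U$. For independent
particles $\Var N(U)$ has order $n$. For Coulomb systems, the physics literature
\cite{MY,Leb,JLM} predicts the smaller order $n^{(d-1)/d}$, which is the number of
particles within one interparticle distance of $\partial U$. Such a reduction is
called hyperuniformity. For rigorous progress on the Euclidean gas, see
\cite{Leble,LR}.

\subsection{The hierarchical gas}
The model studied here was introduced by Chatterjee \cite{Cha}, following an idea
of Dyson \cite{Dys}. He confirmed the prediction up to logarithms for $d\le3$.
Ganguly and Sarkar \cite{GS} treated all $d\ge3$. Their main theorem states that,
for smooth $U$,
\begin{equation}\label{GS}
c\,n^{\frac{d-1}{d}}\le \Var N(U)\le C\,n^{\frac{d-1}{d}}\log^{13}n,
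\end{equation}
and that $N(U)$ is anti-concentrated at scale $n^{(d-1)/(2d)}$. For the upper
bound they determine the ground states, and then show by an energy--entropy
comparison at every scale that these account for the partition function up to a
factor $e^{O(\log^6n)}$. For the lower bound they adapt a series of lemmas from
\cite{Cha}. They ask whether the logarithms in \eqref{GS} can be removed. More
recently, Nishry and Yakir \cite{NY} studied large fluctuations of the planar
model, also through estimates of partition functions.

\subsection{Our contributions}
We prove the main theorem of \cite{GS}, including anti-concentration, without the
factor $\log^{13}n$. The proof is self-contained and occupies
Sections~\ref{s:dyadic} and~\ref{s:domain}. It involves no ground states and no
estimate of any partition function. The other four theorems of \cite{GS} also
follow in a few lines each.

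\section{The model and the main results}

\subsection{Notation}
Fix $d\ge3$, and put $q=2^d$ and $\lambda=2^{d-2}$. Let $\cD_j$ be the partition
of $[0,1)^d$ into half-open dyadic cubes of side $2^{-j}$, called the cubes of
level $j$. Each cube has $q$ children at the next level. For $x\neq y$, let
$w(x,y)=\lambda^{\ell}$, where $\ell$ is the largest level at which $x$ and $y$
share a cube. The gas $(X_1,\dots,X_n)$ has density proportional to
$e^{-\beta H}$ on $([0,1)^d)^n$, where $H=\sum_{i\ne i'}w(x_i,x_{i'})$. This is the
normalization of \cite{GS}. We write $N(A)$ for the number of points in $A$, and
$X(f)=\sum_i f(X_i)$.

A cube $D$ contains $N(D)(N(D)-1)$ ordered pairs of points. Since
$\lambda^\ell=1+\sum_{j=1}^{\ell}(\lambda^j-\lambda^{j-1})$, it follows, as in
\cite{Cha}, that
\begin{equation}\label{energy}
\beta H=\sum_{j\ge0}\beta_j\sum_{D\in\cD_j}N(D)\big(N(D)-1\big),
\end{equation}
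where $\beta_0=\beta$ and $\beta_j=\beta(\lambda^j-\lambda^{j-1})\ge\beta$ for
$j\ge1$.

\subsection{Statements of the results}

\begin{maintheorem}[Sharp macroscopic hyperuniformity]\label{t:main}
Let $U\subset[0,1)^d$ be a nonempty open set whose boundary is a closed $C^1$
hypersurface of $\R^d$. There are constants $c>0$, $p<1$ and $n_0$ depending only
on $U$, and $C$ depending only on $U$ and $\beta$, such that for all $n\ge1$,
\[
c\,n^{\frac{d-1}{d}}\le\Var N(U)\le C\,n^{\frac{d-1}{d}} .
\]
Moreover, if $n\ge n_0$ and $0\le b-a\le c\,n^{\frac{d-1}{2d}}$, then
$\P(a\le N(U)\le b)\le p$.
\end{maintheorem}

The upper bound comes from the next result, which replaces the bound
$O(\log^{12}n)$ of \cite{GS} by a constant.

\begin{maintheorem}[Bounded variance for dyadic cubes]\label{t:dyadic}
For every $n$ and every dyadic cube $D$,
\[
\Var N(D)\le K(\beta):=2\sum_{r\ge1}r^2e^{-\beta r(r-1)} .
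\]
\end{maintheorem}

We also recover the bound of \cite{GS} for smooth test functions.

\begin{maintheorem}[Lipschitz linear statistics]\label{t:lip}
If $f$ is $L$-Lipschitz, then $\Var X(f)\le C(d)K(\beta)L^2n^{\frac{d-2}{d}}$.
\end{maintheorem}

\section{Ideas of the proofs}

In \cite{Cha,GS}, the law $\pi(m)=\P(N(D)=m)$ is controlled by estimating the
ratio of the partition functions with $m+1$ and $m$ particles. Any error in that
estimate reappears in the fluctuation bound. But concentration only requires an
upper bound on the \emph{second} differences of $\log\pi$, and such a bound can be
read off from \eqref{energy}.

Indeed, each cube contributes a log-concave factor $e^{-\beta_jm(m-1)}$, where $m$
is its count. Summing out the counts of the cubes other than $D$ involves only
products and convolutions, which preserve log-concavity. The factor of $D$ itself
is left over, so $\pi$ is a Gaussian times a log-concave sequence. This has two
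consequences.
\begin{enumerate}
\item The variance of $N(D)$ is bounded. Summing over the cubes that meet
$\partial U$, at all levels down to the interparticle scale, gives the upper bound.
\item A cube at the interparticle scale holds exactly one point with probability
bounded below. Such cubes along $\partial U$ supply order $n^{(d-1)/d}$ independent
coin tosses, which gives the lower bound.
\end{enumerate}

\subsection{Further remarks}
The conditional independence and the martingale in Section~\ref{s:domain}, and the
plan of getting the lower bound from singly occupied boundary cubes, are due to
Chatterjee \cite{Cha} and are also used in \cite{GS}. We reprove what we need.
Convolution recursions for partition functions on a tree appear in \cite{Cha,GS}
and, for $p$-adic gases, in \cite{Sin}. Lemma~\ref{l:conv} is classical
\cite{Men,Hog}. Propagating log-concavity along a tree by products and convolutions
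is also a known device; Pemantle \cite[Section 3.2]{Pem} uses it for negatively
dependent Bernoulli variables. What appears to be new is its application to this
gas, Proposition~\ref{p:lc}, and the resulting shortcuts in both bounds.

The proofs of Theorems~\ref{t:main} and~\ref{t:dyadic} use only that $d\ge2$ and
that \eqref{energy} holds with coefficients bounded below by a positive constant.
They therefore apply to the planar model of \cite{Cha} as well, where they remove a
factor $\log^2n$ from the bound on $\Var N(U)$.

\subsection{Organization of the paper}
Section~\ref{s:dyadic} proves Theorem~\ref{t:dyadic}, and Section~\ref{s:domain}
proves Theorem~\ref{t:main}. Section~\ref{s:rest}, which is not needed for either,
proves Theorem~\ref{t:lip} and rederives the results of \cite{GS} on ground states.

\section{Log-concavity and bounded variance for dyadic cubes}\label{s:dyadic}

\subsection{A classical lemma}
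Call $a:\Z\to[0,\infty)$ \emph{log-concave} if its support is a finite interval of
integers (possibly empty) and $a(m)^2\ge a(m-1)a(m+1)$ for all $m$.

\begin{lem}\label{l:conv}
If $a$ and $b$ are log-concave, then so are the product $ab$, the reflection
$m\mapsto a(-m)$, and the convolution $s=a*b$.
\end{lem}

\begin{proof}
The first two claims are immediate, and the support of $s$ is a sum of two
intervals. The ratios $a(m+1)/a(m)$ are non-increasing on the support of $a$, so
$a(i)a(j)\ge a(i-1)a(j+1)$ whenever $i\le j$. The same holds for $b$. By the
Cauchy--Binet formula,
\begin{multline*}
s(m)^2-s(m-1)s(m+1)\\
=\sum_{i\le j}\big[a(i)a(j)-a(i-1)a(j+1)\big]
\big[b(m-j)b(m-i)-b(m-j-1)b(m-i+1)\big],
\end{multline*}
and every bracket is nonnegative.
\end{proof}

\subsection{The key inequality}

\begin{ppn}\label{p:lc}
Let $D\in\cD_j$ with $j\ge1$, and let $\pi(m)=\P(N(D)=m)$. Then $\pi(m)>0$ for
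$0\le m\le n$, and
\begin{equation}\label{slc}
\frac{\pi(m+1)}{\pi(m)}\le e^{-2\beta}\,\frac{\pi(m)}{\pi(m-1)}
\qquad(1\le m\le n-1).
\end{equation}
\end{ppn}

\begin{proof}
Positivity holds because the density is positive almost everywhere. It suffices to
prove \eqref{slc} when the sum \eqref{energy} is cut off at a level $J\ge j$, since
the probabilities converge as $J\to\infty$ by dominated convergence.

Let $g_i(m)=e^{-\beta_im(m-1)}$ for $0\le m\le n$, and $g_i(m)=0$ otherwise. Consider
an array of nonnegative integers $(m_Q)$, indexed by the cubes of level at most $J$,
in which each parent's entry is the sum of its children's entries. By the
multinomial formula, the probability that $N(Q)=m_Q$ for all these cubes is
proportional to
\[
\ind\{m_{[0,1)^d}=n\}\ \prod_{i=0}^{J}\prod_{Q\in\cD_i}g_i(m_Q)\
\prod_{Q\in\cD_J}\frac1{m_Q!}\,.
\]
Fix the entry $m$ of one cube of level $i$ and sum over all other entries. The sums
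inside and outside that cube separate, so the result has the form
$g_i(m)u_i(m)v_i(m)$. The inside sum satisfies
\[
u_J(m)=\frac{\ind\{0\le m\le n\}}{m!},\qquad u_{i-1}=(g_iu_i)^{*q},
\]
because the points of a cube are shared among its $q$ children. The outside sum
satisfies
\[
v_0(m)=\ind\{m=n\},\qquad
v_i(m)=\sum_{l}g_{i-1}(l)\,v_{i-1}(l)\,(g_iu_i)^{*(q-1)}(l-m),
\]
because if the parent holds $l$ points, then the $q-1$ siblings share $l-m$ of them.
We use these recursions to define $u_i$ and $v_i$ on all of $\Z$. Their values
outside $[0,n]$ play no role, as $g_i$ vanishes there.

The sequences $g_i$, $u_J$ and $v_0$ are log-concave. By Lemma~\ref{l:conv}, so are
all the $u_i$ (by induction from $J$ down to $0$), and then all the $v_i$ (by
induction from $0$ up to $J$). Thus $\pi$ is $g_j$ times a log-concave sequence.
Since $g_j(m-1)g_j(m+1)=e^{-2\beta_j}g_j(m)^2$ for $1\le m\le n-1$, and
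$\beta_j\ge\beta$, we obtain \eqref{slc}.
\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Theorem~\ref{t:dyadic}]
The count of the unit cube is constant, so assume that $D$ has level at least $1$.
Let $m_0$ maximize $\pi$. On either side of $m_0$, the ratios of successive terms of
$\pi$, read away from $m_0$, are at most $1,e^{-2\beta},e^{-4\beta},\dots$ by
\eqref{slc}. Hence $\pi(m_0\pm r)\le e^{-\beta r(r-1)}$ for $r\ge1$, and
$\Var N(D)\le\E(N(D)-m_0)^2\le K(\beta)$.
\end{proof}

\begin{cor}\label{c:single}
If $D$ is a dyadic cube with $\mu:=\E N(D)\le1/3$, then $\P(N(D)=1)\ge\mu/4$.
\end{cor}

\begin{proof}
By Markov's inequality, $\pi(0)\ge2/3$ and $\pi(1)\le1/3$, so
$\pi(1)/\pi(0)\le1/2$. By \eqref{slc}, all later ratios are also at most $1/2$.
Hence $\mu=\sum_{m\ge1}m\pi(m)\le\pi(1)\sum_{m\ge1}m2^{1-m}=4\pi(1)$.
\end{proof}

\section{Surface-order fluctuations for smooth domains}\label{s:domain}

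Let $\cF_j$ be the $\sigma$-algebra recording which cube of $\cD_j$ contains each
$X_i$.

\begin{lem}\label{l:indep}
Given $\cF_j$, the configurations in the different cubes of $\cD_j$ are
independent, and each point is uniformly distributed in its cube. In particular,
$\E N(D)=nq^{-j}$ for $D\in\cD_j$.
\end{lem}

\begin{proof}
Given $\cF_j$, the terms of \eqref{energy} of level at most $j$ are constant, and
every other term involves only the points in one cube $Q\in\cD_j$. So the
conditional density factorizes over these cubes. The factor of $Q$ is unchanged
when two sibling subcubes of $Q$ are exchanged by translation. A sequence of such
exchanges carries any dyadic subcube of $Q$ to any other of the same size. The law
of a point in $Q$ therefore gives these subcubes equal mass, and so it is uniform.
The last claim follows from uniformity given the trivial $\sigma$-algebra $\cF_0$.
\end{proof}

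\subsection{The upper bound}
Write $\osc_Qf=\sup_Qf-\inf_Qf$.

\begin{ppn}\label{p:var}
If $f$ is bounded and measurable and $q^k\ge n$, then
\[
\Var X(f)\le q^2K(\beta)\sum_{j=0}^k\sum_{Q\in\cD_j}(\osc_Qf)^2 .
\]
\end{ppn}

\begin{proof}
Let $f_Q$ be the average of $f$ over $Q$. By Lemma~\ref{l:indep},
$M_j:=\E(X(f)\mid\cF_j)=\sum_{Q\in\cD_j}f_QN(Q)$. The martingale
$M_0,\dots,M_k,X(f)$ starts from a constant. Its increments are
$\sum_{Q\in\cD_j}\Delta_Q$ for $0\le j\le k$, where
\[
\Delta_Q=\sum_{D\text{ child of }Q}(f_D-f_Q)N(D)\quad(j<k),\qquad
\Delta_Q=\sum_{i:\,X_i\in Q}\big(f(X_i)-f_Q\big)\quad(j=k).
\]
Given $\cF_j$, the variables $\Delta_Q$ with $Q\in\cD_j$ are independent and
centered, again by Lemma~\ref{l:indep}. Hence
\[
\Var X(f)=\sum_{j=0}^k\sum_{Q\in\cD_j}\E\Delta_Q^2 .
\]
If $j<k$, the coefficients $f_D-f_Q$ sum to zero and the children have equal
expected counts, so we may replace $N(D)$ by $N(D)-\E N(D)$ in $\Delta_Q$.
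Theorem~\ref{t:dyadic} and the triangle inequality in $L^2$ then give
$\E\Delta_Q^2\le q^2K(\beta)(\osc_Qf)^2$. If $j=k$, then
$|\Delta_Q|\le N(Q)\osc_Qf$. Here $\E N(Q)\le1$, so
$\E N(Q)^2\le K(\beta)+1\le q^2K(\beta)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:main}]
Apply Proposition~\ref{p:var} to $f=\ind_U$, with the least $k$ such that
$q^k\ge n$. Then $2^k\le2n^{1/d}$. The oscillation $\osc_Qf$ is at most $1$, and it
vanishes unless $Q$ meets $\partial U$. Since $\partial U$ is covered by finitely
many Lipschitz graphs, it meets at most $C(U)2^{(d-1)j}$ cubes of level $j$. Summing
the geometric series gives
$\Var N(U)\le 2q^2K(\beta)C(U)2^{(d-1)k}\le Cn^{(d-1)/d}$.
\end{proof}

\subsection{The lower bound}
We need many cubes that $\partial U$ cuts into two substantial pieces. We find them
near a point where the normal to $\partial U$ points along the main diagonal.

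\begin{lem}\label{l:geom}
There are $k_0$ and $c_0>0$, depending only on $U$, such that for each $k\ge k_0$
there is a family $\cG\subset\cD_k$ with $|\cG|\ge c_02^{(d-1)k}$ and the following
property. Each $D\in\cG$ contains two cubes $D^-\subset U$ and $D^+\subset U^c$, both
of side $2^{-k}/8$.
\end{lem}

\begin{proof}
Write $x=(x',x_d)$, and let $z$ maximize $x_1+\dots+x_d$ over $\overline U$. Then
$z\in\partial U$, and the tangent plane at $z$ is orthogonal to $(1,\dots,1)$. So in
some open box $W=W'\times I$ around $z$, the surface $\partial U$ is the graph of a
$C^1$ function $\phi:W'\to I$ whose partial derivatives are all at most $-1/2$.

The parts of $W$ above and below the graph are connected and avoid $\partial U$, so
each is contained in $U$ or disjoint from it. The upper part is disjoint from $U$ by
the maximality of $z$. The lower part is then contained in $U$, because
$z\in\partial U$. Thus $U\cap W=\{x\in W:x_d<\phi(x')\}$.

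Fix a closed box $V\subset W'$ with nonempty interior, and let $h=2^{-k}$. For large
$k$, the box $V$ contains at least $c_0h^{-(d-1)}$ dyadic $(d-1)$-dimensional cubes
$B$ of side $h$. For each such $B$, with center $y$, let $D=B\times[t,t+h)$ be the
dyadic cube of $\R^d$ containing $(y,\phi(y))$. These cubes are distinct. For large
$k$ they all lie in $W$, since the graph over $V$ is a compact subset of $W$.

Let $D^-$ and $D^+$ be the dyadic subcubes of side $h/8$ at the corners of $D$ where
all coordinates are smallest and largest, respectively. Every coordinate of $x'-y$
is at most $-3h/8$ on $D^-$, and at least $3h/8$ on $D^+$. Therefore
\begin{align*}
\phi(x')&\ge\phi(y)+\tfrac{3h}{16}>t+\tfrac h8>x_d &&\text{for }x\in D^-,\\
\phi(x')&\le\phi(y)-\tfrac{3h}{16}<t+\tfrac{7h}8\le x_d &&\text{for }x\in D^+ .
\end{align*}
So $D^-\subset U$ and $D^+\subset U^c$. Finally, $D$ meets $U\subset[0,1)^d$, so
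$D\in\cD_k$.
\end{proof}

\begin{proof}[Proof of the lower bound and of anti-concentration in Theorem~\ref{t:main}]
Let $k$ be the least integer with $k\ge k_0$ and $q^k\ge3n$. The expected count
$\mu=nq^{-k}$ of a cube of level $k$ then satisfies
\[
\mu_0:=\min\{q^{-k_0},(3q)^{-1}\}\le\mu\le1/3 .
\]
Take $\cG$ from Lemma~\ref{l:geom}, so that $G:=|\cG|\ge c_0n^{(d-1)/d}$.

Call $D\in\cG$ \emph{active} if it contains exactly one point and this point lies in
$D^-\cup D^+$. By Corollary~\ref{c:single} and Lemma~\ref{l:indep}, each $D\in\cG$
is active with probability at least $\theta:=2\cdot8^{-d}\cdot\mu_0/4$. The number
$S$ of active cubes therefore satisfies $\E S\ge\theta G$. Since $S\le G$, this
implies
\begin{equation}\label{many}
\P(S\ge\theta G/2)\ge\theta/2 .
\end{equation}

Let $\cH$ be generated by $\cF_k$, the set of active cubes, and the positions of
all points outside the active cubes. By Lemma~\ref{l:indep}, given $\cH$, the points
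in the active cubes are independent and uniform on their respective sets
$D^-\cup D^+$. Each of them lies in $U$ with probability $1/2$. So, given $\cH$, the
count $N(U)$ is a fixed integer plus a $\mathrm{Binomial}(S,1/2)$ variable. In
particular,
\[
\Var N(U)\ge\E\Var(N(U)\mid\cH)=\tfrac14\E S\ge\tfrac14\theta c_0\,n^{\frac{d-1}{d}} .
\]

A $\mathrm{Binomial}(s,1/2)$ variable takes any given value with probability at most
$s^{-1/2}$, and $[a,b]$ contains at most $b-a+1$ integers. Suppose that
\begin{equation}\label{short}
b-a+1\le\tfrac12\sqrt{\theta G/2}.
\end{equation}
Then $\P(a\le N(U)\le b\mid\cH)\le1/2$ on the event in \eqref{many}, and hence
\[
\P(a\le N(U)\le b)\le p:=1-\theta/4 .
\]
Take $c=\min\{\frac14\theta c_0,\frac14\sqrt{\theta c_0/2}\}$, and choose $n_0$ with
$c\,n_0^{(d-1)/(2d)}\ge1$. Then \eqref{short} holds whenever $n\ge n_0$ and
$b-a\le c\,n^{(d-1)/(2d)}$. This completes the proof of Theorem~\ref{t:main}.
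\end{proof}

\section{Linear statistics and ground states}\label{s:rest}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
For $Q\in\cD_j$ we have $(\osc_Qf)^2\le dL^24^{-j}$. With the least $k$ such that
$q^k\ge n$, Proposition~\ref{p:var} gives
\[
\Var X(f)\le q^2K(\beta)\,dL^2\sum_{j=0}^k2^{(d-2)j}
\le C(d)K(\beta)L^2n^{\frac{d-2}{d}}.\qedhere
\]
\end{proof}

The two theorems of \cite{GS} on ground states can be read off from \eqref{energy}.
Let $L_n$ be the minimum of $H$ over configurations of $n$ distinct points.

\begin{ppn}[Ganguly and Sarkar]
A configuration minimizes $H$ if and only if the counts of any two sibling cubes
differ by at most one. Moreover $L_1=0$, and if $m=\sum_ic_iq^i$ in base $q$, then
\[
L_{m+1}-L_m=(C_d+2)m-C_d\sum_ic_i\lambda^i,\qquad C_d=\frac{2(\lambda-1)}{3\lambda}.
\]
\end{ppn}

\begin{proof}
By strict convexity, the level-$j$ sum in \eqref{energy} is minimal exactly when all
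counts at level $j$ differ by at most one. Configurations satisfying the sibling
condition exist, by repeated even splitting. In any of them, induction on $j$ shows
that the level-$j$ counts lie between $\lfloor n/q^j\rfloor$ and
$\lceil n/q^j\rceil$, so all levels are minimized at once. It follows that every
minimizer minimizes each level, and so satisfies the sibling condition.

On passing from $m$ to $m+1$ points, the minimum of
$\sum_{D\in\cD_j}N(D)(N(D)-1)$ increases by $2\lfloor m/q^j\rfloor$. Hence
\[
L_{m+1}-L_m=2m+2(\lambda-1)\sum_{j\ge1}\lambda^{j-1}\Big\lfloor\frac m{q^j}\Big\rfloor
=2m+2(\lambda-1)\sum_ic_i\,\frac{q^i-\lambda^i}{q-\lambda}.
\]
Since $q-\lambda=3\lambda$, this is the stated formula.
\end{proof}

\end{document}
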